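\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sp}{{\rm Sp}(2n,\mathbb Z)}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GG}{\mathbb G}
\newcommand{\G}{\Gamma}
\newcommand{\Oo}{\mathfrak o}
\newcommand{\A}{\mathfrak a}
\newcommand{\pp}{\mathfrak p}
\newcommand{\tr}{{\mathsf T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Symplectic group actions on spheres and acyclic manifolds]{Actions of symplectic groups on homology spheres and acyclic homology manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Bridson, Grunewald and Vogtmann. Suppose that $\Sp$ acts by homeomorphisms on a generalized $\Z/3$-homology sphere of dimension below $2n-1$, or on a $\Z/3$-acyclic $\Z/3$-homology manifold of dimension below $2n$. Then the action is trivial when $n\ge 3$, and it factors through the abelianization $\Z/2$ when $n=2$. Apart from classical Smith theory, the proof needs only the generators of $\Sp$ provided by Euclid's algorithm, and it treats the two cases together.
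\end{abstract}

\maketitle

\section{Introduction}

Matrix multiplication gives an action of $\Sp$ on $\R^{2n}$, and with it an action on the sphere of rays $\Sph^{2n-1}$. Bridson, Grunewald and Vogtmann \cite{BGV} proved that for $n\ge3$ these dimensions are the least in which the group can act non-trivially, even if one allows arbitrary homeomorphisms of acyclic homology manifolds and generalized spheres over $\Z/3$. For $n=2$, they showed that actions in lower dimensions factor through $\Z/2$. Zimmermann \cite{Z} independently treated homology spheres, obtaining a finite image when $n=2$.

Both proofs begin with a subgroup $T\cong(\Z/3)^n$ and a theorem of Smith \cite{Smith}, which forces some $t\ne1$ in $T$ to act trivially; this strategy was used earlier in \cite{BV}. The work lies in passing from $t$ to the whole group. In \cite{BGV} this is done with the Margulis normal subgroup theorem, the congruence subgroup property, the structure of ${\rm Sp}(2n,\Z/m)$ and the simplicity of ${\rm PSp}(2n,p)$, with a further argument from the mapping class group when $n=2$. Zimmermann also goes through congruence quotients. Ye \cite{Ye} saw that these theorems can be avoided for $n\ge 3$: he works instead with the commutator formulas for elementary unitary matrices, and his result holds over general rings.

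In this note we keep the first step and replace the rest by one observation: \emph{after inverting $t$ if necessary, it agrees on a basis vector with the matrix $J$ of the symplectic form.} The other standard generators of $\Sp$ all fix that vector. So once $t$ is killed, the transvection along the vector becomes central. It follows at once that the quotient is cyclic, and two identities between sums of squares bound its order. No commutator formulas or congruence subgroups appear, and the perfectness of $\Sp$ for $n\geq 3$ is a by-product rather than an ingredient.

The closest relative of this argument is a criterion for mapping class groups: if a curve $c$ meets $f(c)$ exactly once, then the normal closure of $f$ contains the commutator subgroup. This appears in Harvey and Korkmaz \cite{HK} and was developed by Lanier and Margalit \cite[Sections 2 and 5]{LM}, who trace it to McCarthy--Papadopoulos and Luo and apply it to linear groups. Our Proposition~\ref{p:main} could be deduced from that criterion, at the cost of Lickorish's generation theorem, the surjectivity of the symplectic representation and a computation of the abelianization. What we contribute is the direct proof.

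Section~\ref{s:sp} contains the proof of the theorem. It uses two classical facts, whose standard proofs are recalled in Section~\ref{s:classical}. In Section~\ref{s:general}, which is not needed for the symplectic group, we also shorten the argument given in \cite{BGV} for more general arithmetic groups.

\section{The integral symplectic group}\label{s:sp}

Let $a_1,\dots,a_n,b_1,\dots,b_n$ be the standard basis of $\Z^{2n}$, and identify $\Z^n$ with the span of the $a_i$. We put
$$
J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad
U(B)=\begin{pmatrix}I&B\\0&I\end{pmatrix},
$$
where $B$ always denotes a symmetric $n\times n$ integer matrix. Then $\Sp$ is the group of automorphisms of $\Z^{2n}$ preserving $\omega(v,w)=v^\tr Jw$. The following fact is classical; see \cite{HR}, \cite{Klingen} or Section~\ref{s:classical}.

\begin{lemma}\label{l:gen}
The group $\Sp$ is generated by $J$ and the matrices $U(B)$.
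\end{lemma}

Each vector $v$ defines a transvection $\tau_v\colon w\mapsto w+\omega(v,w)v$, and $g\tau_vg^{-1}=\tau_{gv}$ for all $g\in\Sp$. Note that $U(B)U(B')=U(B+B')$, and that $\tau_v=U(vv^\tr)$ when $v\in\Z^n$.

Let $R_i\in\Sp$ be the element of order $3$ given by
$$a_i\mapsto -b_i,\qquad b_i\mapsto a_i-b_i,$$
with the remaining basis vectors fixed. The $R_i$ generate a subgroup $T\cong(\Z/3)^n$.

\begin{proposition}\label{p:main}
Let $n\ge2$, and let $\phi\colon\Sp\to Q$ be an epimorphism that kills some $t\neq 1$ in $T$. Then $|Q|\le 2$, and $Q$ is trivial if $n\ge3$.
\end{proposition}

\begin{proof}
After renumbering, and inverting $t$ if necessary, we may assume that $R_1$ occurs in $t$ with exponent $1$. Then
$$ta_1=-b_1=Ja_1 .$$
Thus $t^{-1}J$ and all of the $U(B)$ fix $a_1$, and so commute with $\tau_{a_1}$. Their images generate $Q$ by Lemma~\ref{l:gen}, so $z=\phi(\tau_{a_1})$ is central.

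Any primitive $v\in\Z^n$ equals $Aa_1$ for some $A\in{\rm GL}(n,\Z)$, and ${\rm diag}(A,(A^\tr)^{-1})$ is symplectic. Hence $\tau_v$ is conjugate to $\tau_{a_1}$, and $\phi(\tau_v)=z$. The $\tau_{a_i}$ and $\tau_{a_i+a_j}$ $(i<j)$ generate the group of all $U(B)$, so $\phi(U(B))\in\langle z\rangle$. Since $J$ has order $4$ and $JU(I)=R_1\cdots R_n$ has order $3$, we also have $\phi(J)=\phi(J)^{-3}=\phi(U(I))^3$. Therefore $Q=\langle z\rangle$.

Finally, adding up the matrices $vv^\tr$ on each side shows that
\begin{align*}
\tau_{a_1+a_2}\,\tau_{a_1-a_2}&=\tau_{a_1}^2\,\tau_{a_2}^2,\\
\tau_{a_1+a_2}\,\tau_{a_2+a_3}\,\tau_{a_1+a_3}&=\tau_{a_1}\,\tau_{a_2}\,\tau_{a_3}\,\tau_{a_1+a_2+a_3}\qquad(n\ge3).
\end{align*}
The first relation gives $z^2=z^4$, and the second gives $z^3=z^4$.
\end{proof}

(The first relation is the parallelogram law. The second is the homological image of the lantern relation, and we have used it just as in Harer's proof that mapping class groups are perfect; see \cite[Theorem 5.2]{FM}.)

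We use the definitions of \cite[Section 4.1]{BV} for homology manifolds, acyclicity and generalized spheres over $\Z/p$. The topological input, which is the same as in the earlier proofs, dates from 1944 \cite{Smith}; in the generality below it is \cite[Theorem 4.7]{BV}.

\begin{theorem}[Smith]\label{t:smith}
Let $p$ be an odd prime. Suppose that $(\Z/p)^d$ acts by homeomorphisms on a generalized $\Z/p$-homology sphere of dimension below $2d-1$, or on a $\Z/p$-acyclic $\Z/p$-homology manifold of dimension below $2d$. Then the action has non-trivial kernel.
\end{theorem}

We can now prove the theorem of Bridson, Grunewald and Vogtmann.

\begin{theorem}\label{t:sp}
Suppose that $\Sp$ acts by homeomorphisms on a generalized $\Z/3$-homology sphere of dimension below $2n-1$, or on a $\Z/3$-acyclic $\Z/3$-homology manifold of dimension below $2n$. For $n\ge3$ the action is trivial. For $n=2$ it factors through the abelianization of ${\rm Sp}(4,\Z)$, and this abelianization is $\Z/2$.
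\end{theorem}

\begin{proof}
By Theorem~\ref{t:smith}, some $t\ne1$ in $T$ acts trivially. By Proposition~\ref{p:main}, the image of the action is trivial if $n\ge3$ and abelian if $n=2$.

It remains to confirm the well-known value of the abelianization of ${\rm Sp}(4,\Z)$. As $R_1$ and $R_2$ are conjugate, abelianizing kills $R_1R_2^{-1}$, so the order is at most $2$ by Proposition~\ref{p:main}. On the other hand, ${\rm Sp}(4,\Z)$ permutes the six quadratic forms $q$ on $(\Z/2)^4$ that have polarization $\omega$ and Arf invariant $q(a_1)q(b_1)+q(a_2)q(b_2)=1$. The transvection $\tau_{a_1}$ adds $q(a_1)+1$ to $q(b_1)$ and leaves the values on the other basis vectors unchanged, so it moves only the two forms with $q(a_1)=0$. The sign of the permutation is therefore an epimorphism to $\Z/2$.
\end{proof}

\section{The classical ingredients}\label{s:classical}

Nothing in this section is new. It is included so that the reader can see how much lies behind the two facts quoted above.

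\subsection{Generators}
To prove Lemma~\ref{l:gen}, we show by induction on $n$, starting from the trivial case $n=0$, that $\Sp$ equals the subgroup $\Lambda$ generated by the $U(B)$ and their transposes $L(B)=JU(-B)J^{-1}$. Write vectors as pairs $(x,y)$, so that $a_1=(e,0)$ and $b_1=(0,e)$. Two moves are available in $\Lambda$.
\begin{itemize}
\item[(i)] For each $i$, the group $\Lambda$ contains the copy of $\SL(2,\Z)$ acting on $\langle a_i,b_i\rangle$. By Euclid's algorithm we can use it to make the coordinate $y_i$ zero.
\item[(ii)] Any vector $(x,e)$ is sent to $b_1$ by $U(B)$, where $B$ has first column $-x$.
\end{itemize}

Let $g\in\Sp$. Move (i) takes $ga_1$ to a vector $(x,0)$ with $x$ primitive, say $f^\tr x=1$. The symmetric matrix $B=ef^\tr+fe^\tr-x_1ff^\tr$ satisfies $Bx=e$, so $L(B)$ takes $(x,0)$ to $(x,e)$. Move (ii) takes this to $b_1$, and the first copy of $\SL(2,\Z)$ takes $b_1$ to $a_1$. So we may assume that $ga_1=a_1$.

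Now $gb_1=(x,y)$ has $y_1=\omega(a_1,gb_1)=1$. Move (i) for $i\ge2$, followed by move (ii), takes this vector to $b_1$ while fixing $a_1$. We may therefore assume that $g$ fixes both $a_1$ and $b_1$. Then $g$ lies in the copy of ${\rm Sp}(2n-2,\Z)$ acting on the other basis vectors, which is contained in $\Lambda$ by induction.\qed

\subsection{Smith's bound}
Let $E=(\Z/p)^d$ act on a space $X$ as in Theorem~\ref{t:smith}. We use two basic results on fixed point sets. First, for each $H\le E$ the fixed set $X^H$ is a space of the same kind as $X$: a generalized sphere (of dimension $-1$ if empty), or a non-empty acyclic homology manifold. Its codimension is even, and is zero only if $H$ acts trivially. This follows by repeated use of the Smith theorems for $\Z/p$; see \cite[Section 4.2]{BV}. Secondly, the dimensions $r(H)$ of the sets $X^H$ satisfy Borel's formula \cite[Chapter XIII]{Borel}:
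$$r(1)-r(E)=\sum_{[E:H]=p}\bigl(r(H)-r(E)\bigr).$$

The left side is less than $2d$, and each summand is even and non-negative. So fewer than $d$ subgroups $H$ contribute, and their intersection $K$ is non-trivial. (If none contributes, take $K=E$.) The formula for $E/K$ acting on $X^K$ has the same non-zero summands. Hence $r(K)=r(1)$, and $K$ acts trivially.\qed

\section{General arithmetic groups}\label{s:general}

Let $\GG$ be an affine algebraic group scheme over $\Z$, let $\Oo_S$ be a ring of $S$-integers in a number field, and put $\G=\GG(\Oo_S)$. Ideals are understood to be non-zero. The general theorem of \cite{BGV} takes the following properties as hypotheses.
\begin{enumerate}
\item Non-central normal subgroups of $\G$ have finite index.
\item For each finite quotient of $\G$ there is an ideal $\A$ such that the kernel of $\G\to\GG(\Oo_S/\A)$ has central image in that quotient.
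\item All of the maps $\G\to\GG(\Oo_S/\A)$ are onto.
\item For each prime $\pp$, the quotient $P_\pp$ of $\GG(\Oo_S/\pp)$ by its centre has trivial centre, and the proper quotients of $P_\pp$ are solvable.
\end{enumerate}
Its proof becomes shorter if one passes to a simple quotient at the outset.

\begin{theorem}\label{t:general}
Suppose that $\G$ is perfect and satisfies {\rm(1)--(4)}. Let $p$ be an odd prime, and let $E\cong(\Z/p)^d$ be a subgroup of $\G$ that injects into every $P_\pp$. If $m<2d-1$, then every action of $\G$ by homeomorphisms on a generalized $\Z/p$-homology $m$-sphere, or on a $\Z/p$-acyclic $\Z/p$-homology manifold of dimension $m+1$, is trivial.\footnote{The 2012 preprint of \cite{BGV} states this with $d=\lfloor m/2\rfloor+1$, but its proof requires $m<2d-1$. The two bounds agree for even $m$. For odd $m$ the rank must be increased by one, as the action of $\Sp$ on $\Sph^{2n-1}$ shows.}
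\end{theorem}

\begin{proof}
By Theorem~\ref{t:smith}, some $t\ne1$ in $E$ acts trivially. By (3), $t$ is not central in $\G$, so by (1) the action has finite image. If this image is non-trivial, then it has a simple quotient $Q$, which is non-abelian because $\G$ is perfect.

By (2) and (3), the map $\G\to Q$ factors through some $\GG(\Oo_S/\A)$. This group is a direct product of groups $\GG(\Oo_S/\pp^e)$, by the Chinese Remainder Theorem. The images of the factors are commuting normal subgroups of $Q$, so all but one are trivial. For the remaining factor, the surjection $\GG(\Oo_S/\pp^e)\to P_\pp$ has solvable kernel, because reduction modulo an ideal of square zero has abelian kernel. This solvable normal subgroup dies in $Q$, so $\G\to Q$ factors through $P_\pp$. But $t$ survives in $P_\pp$ and dies in $Q$. Thus $Q$ is solvable by (4), a contradiction.
\end{proof}

\end{document}
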